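\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cS{\mathcal S}
\newcommand\pa{\partial}
\newcommand\WF{\operatorname{WF}}
\newcommand\supp{\operatorname{supp}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Conditions for Uniqueness\\ in Maxwell Wave-guide Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epstein, Mazzeo, Quinn and Vasy proved that their radiation condition for an open electromagnetic wave-guide network implies uniqueness, off a discrete set of frequencies, if the channels have contrast ratios below $\sqrt2$, or if they satisfy $\|\nabla\log\kappa\|_\infty<\omega\kappa_0/\sqrt2$, where $\kappa=\sqrt{\epsilon\mu}$. We replace $\sqrt2$ by $3$ and $1/\sqrt2$ by $1$, endpoints included, and show that both new constants are optimal. Beyond either one there is a smooth network for which uniqueness fails on an entire interval of frequencies. The failure is caused by backward wave-guide modes. We show that such modes exist even in non-magnetic circular fibers.
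\end{abstract}

\section{Introduction}

An open electromagnetic wave-guide network is modeled by the equations
\begin{equation}\label{max}
\nabla\times E=i\omega\mu H,\qquad \nabla\times H=-i\omega\epsilon E\qquad\text{in }\bbR^3,
\end{equation}
where $\omega>0$ and $\epsilon,\mu$ are smooth positive functions. Outside a ball the coefficients equal constants $\epsilon_0,\mu_0$, except in finitely many \emph{channels}. These are half-cylinders with distinct directions $\theta_j$, in which $\epsilon,\mu$ are functions $\epsilon_j,\mu_j$ of the transverse variables alone. We write $\kappa=\sqrt{\epsilon\mu}$, and define $\kappa_0$ and $\kappa_j$ likewise.

For scalar networks Epstein and Mazzeo~\cite{EM}, building on Vasy's work~\cite{V} on the three-body problem, gave radiation conditions that imply uniqueness. In the channels these conditions admit the wave-guide modes whose \emph{phase} moves outward. Epstein, Mazzeo, Quinn and Vasy~\cite{EMQV} recently carried this theory over to~\eqref{max}. Their main theorem gives uniqueness, apart from a discrete set of frequencies at which there might be $L^2$-eigenfunctions, provided that a Mourre estimate holds. This requires the group and phase velocities of each mode to have the same sign, which they verify if
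\begin{equation}\label{old}
\max\kappa_j<\sqrt2\,\kappa_0\qquad\text{or}\qquad \|\nabla\log\kappa_j\|_\infty<\omega\kappa_0/\sqrt2 .
\end{equation}
They expect~\eqref{old} not to be sharp. They leave open whether \emph{backward} modes, for which the two signs differ, exist at all, and hence whether any such hypothesis is needed.

We answer these questions.
\begin{enumerate}
\item The uniqueness theorem holds if each channel satisfies
\begin{equation}\label{new}
\max\kappa_j-\min\kappa_j\le2\kappa_0\qquad\text{or}\qquad \|\nabla\log\kappa_j\|_\infty\le\omega\kappa_0 .
\end{equation}
In the usual case $\kappa_j\ge\kappa_0$, the first condition says that the contrast ratio is at most $3$. For comparison, that of silicon in silica is about $2.4$. The theorem also holds for every network at all sufficiently low frequencies.
\item Neither constant in~\eqref{new} can be increased. Beyond them it is the conclusion of the theorem that fails, and not only the Mourre estimate: there are networks with non-zero outgoing solutions at every frequency in an interval.
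\item Backward modes occur already in circular fibers with $\mu\equiv\mu_0$.
\end{enumerate}
The examples in 2.\ have variable $\mu$, and we do not decide whether uniqueness can fail when $\mu$ is constant. Nor do we study the discrete exceptional set of~\cite{EMQV}, which is retained in 1.

The spectral theory of straight open guides is developed in~\cite{BB,JP}. Backward modes have long been known in closed metallic guides~\cite{CW}, and are explained in~\cite{I} by the interaction of nearly degenerate modes of opposite polarization. For open, lossless, isotropic dielectric guides, Zhang and Lu~\cite{ZL} remark that they do not seem to exist. The mechanism in our fibers is the polarization dependent drift of curved rays known as the optical Magnus effect~\cite{LZ}. To pass from a backward mode to non-uniqueness, we use the idea that electromagnetic duality, combined with a spatial symmetry, can forbid reflection; see Fernandez-Corbaton~\cite{FC} and Silveirinha~\cite{S}.

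\subsection{Contents of the Paper}
Section~\ref{s.rad} recalls the radiation condition and the result of~\cite{EMQV} that we use, and states our theorems. In Section~\ref{s.modes} we prove the positive results by means of identities for the energy flux of a mode. Section~\ref{s.sym} reduces non-uniqueness to the construction of a symmetric guide with a backward mode. Such guides are built in Section~\ref{s.fiber} for the gradient condition and in Section~\ref{s.wires} for the contrast condition. The two appendices contain a limiting absorption argument and a homogenization lemma.

\section{Radiation Conditions and Statement of Results}\label{s.rad}

From now on we choose units with $\epsilon_0=\mu_0=\kappa_0=1$. If $(E,H)$ solves~\eqref{max}, then $E/\sqrt\mu$ is annihilated by the self adjoint elliptic operator
\begin{equation}\label{L}
\cL^{\epsilon,\mu}=\sqrt\mu\,\Big[\nabla\times\mu^{-1}\nabla\times{}-\epsilon\nabla\epsilon^{-2}\mu^{-1}\nabla\cdot\epsilon-\omega^2\epsilon\Big]\sqrt\mu ,
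\end{equation}
and $H/\sqrt\epsilon$ is annihilated by $\cL^{\mu,\epsilon}$. These are the operators $\kappa^2\mathcal D_i^{\epsilon,\mu}-\omega^2\kappa^2$, $i=1,2$, of~\cite{EMQV}, in vector notation. We let $\cL$ stand for either one, and let $\cE$ be the set of $\omega$ for which one of them has a non-trivial $L^2$ null-space.

In the $j$th channel we use orthonormal coordinates $x=(y,z)$, with $y\in\bbR^2$ and $z=\langle x,\theta_j\rangle$. The indicial operator $\hat\cL_j(\tau)$ is obtained from~\eqref{L} by replacing $\epsilon,\mu$ with $\epsilon_j,\mu_j$, and $\nabla$ with $\nabla_\tau=(\nabla_y,i\tau)$. Thus $\tau$ corresponds to $e^{i\tau z}$, as in~\cite[Section 5]{EMQV}.

A tempered solution of $\cL F=0$ is \emph{outgoing} if it has the following two properties.
\begin{itemize}
\item It satisfies the Sommerfeld condition in the directions other than the $\theta_j$.
\item For some $l>-\frac12$, its 3-scattering wave-front set $\WF^{*,l}_{3\mathrm{sc}}(F)$ is disjoint from the incoming radial set over each channel end. This set consists of $\tau=-\omega$ and the $\tau<0$ for which $\hat\cL_j(\tau)$ has a non-trivial $L^2$ null-space.
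\end{itemize}
A point $\tau$ lies outside $\WF^{*,0}_{3\mathrm{sc}}(F)$ if $AF\in L^2$ for an operator $A\in\Psi^{0,0}_{3\mathrm{sc}}$ whose indicial operator at $\tau$ is invertible. A solution of~\eqref{max} is outgoing if $E/\sqrt\mu$ and $H/\sqrt\epsilon$ are.

The following statement combines Theorems 5.13, 6.4 and C.1 and Section 5.5 of~\cite{EMQV}. Its hypothesis is the positivity of what is called there the ideal Mourre constant.

\begin{theorem}[\cite{EMQV}]\label{emqv}
Fix $\omega>0$. Suppose that there is a $c>0$ such that, for both operators $\cL$, all $j$ and all real $\tau$,
\begin{equation}\label{mourre}
\tau\langle\pa_\tau\hat\cL_j(\tau)F,F\rangle\ge c\|F\|^2\quad\text{whenever }F\in L^2(\bbR^2),\ \hat\cL_j(\tau)F=0 .
\end{equation}
Then the outgoing solutions of $\cL F=0$ form a finite dimensional space of Schwartz functions. In particular they vanish, as do the outgoing solutions of~\eqref{max}, unless $\omega\in\cE$. Moreover $\omega$ is not an accumulation point of $\cE$.
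\end{theorem}

By a \emph{guide} we mean a pair of smooth positive functions $\epsilon(y),\mu(y)$, equal to $1$ outside a disk. A \emph{mode} at $(\tau,\omega)$, with $\tau\in\bbR$ and $\omega>0$, is a non-zero $U=(E,H)\in L^2(\bbR^2)$ such that $e^{i\tau z}U(y)$ solves~\eqref{max}. Its energy and flux are
\[
W=\int(\epsilon|E|^2+\mu|H|^2)\,dy,\qquad P=\Re\int(E\times\bar H)_z\,dy,
\]
and its group velocity is $2P/W$. The mode is \emph{forward} if $\tau P>0$ and \emph{backward} if $\tau P<0$. For a network, let $\cB$ be the set of frequencies at which some channel has a mode that is not forward.

\begin{theorem}\label{thmA}
For every network, $\cB$ is a compact subset of $(0,\infty)$, and the conclusions of Theorem~\ref{emqv} hold at every $\omega\notin\cB$. If each channel satisfies
\[
\max\kappa_j-\min\kappa_j\le2\qquad\text{or}\qquad\|\nabla\log\kappa_j\|_\infty\le\omega,
\]
then $\omega\notin\cB$.
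\end{theorem}

\begin{theorem}\label{thmB}
There are networks with a single channel and $\kappa\ge1$, and non-empty open intervals $I$, such that~\eqref{max} has a non-zero outgoing solution for every $\omega\in I$. One can require either of the following:
\begin{enumerate}
\item $\max\kappa\le K$, for any given $K>3$;
\item $\|\nabla\log\kappa_1\|_\infty<c\,\omega$ for all $\omega\in I$, for any given $c>1$.
\end{enumerate}
\end{theorem}

\begin{remark}
A self adjoint operator on $L^2$ has at most countably many eigenvalues. So for all but countably many $\omega\in I$ these solutions are not square integrable.
\end{remark}

\begin{theorem}\label{thmC}
Let $c>2/\sqrt3$. There is a guide with $\mu\equiv1$, and $\epsilon\ge1$ a non-increasing function of $|y|$, which has a backward mode at a frequency $\omega$ with $\|\nabla\log\kappa\|_\infty<c\,\omega$.
\end{theorem}

The proofs of Theorems~\ref{thmB} and~\ref{thmC} do not use Theorem~\ref{emqv}.

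\section{The Group Velocity of a Wave-guide Mode}\label{s.modes}

Fix a guide. By ellipticity, a mode, or an $L^2$ null vector of $\hat\cL(\tau)$, lies in every Sobolev space. By unique continuation it cannot vanish on an open set. Outside a disk its components solve $(\nabla^2+\omega^2-\tau^2)F=0$, so Rellich's lemma gives $|\tau|\ge\omega$. As $\nabla_\tau\times$ is symmetric, the electric and magnetic energies of a mode both equal $W/2$. The map $(E,H)\mapsto(\bar E,-\bar H)$ reverses the signs of $\tau$ and $P$, so in this section it is enough to consider $\tau>0$.

\subsection{Flux Identities}
Let $J=\hat z\times{}$ denote rotation by $\pi/2$ in the $y$-plane, and write
\[
E=e+iu\hat z,\qquad H=Jh+iv\hat z,
\]
with $e,h$ transverse. With derivatives now taken in $y$, Maxwell's equations become
\begin{equation}\label{sys}
\begin{aligned}
\nabla u&=\tau e-\omega\mu h,&\qquad \nabla\cdot h&=\omega\epsilon u,\\
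\nabla v&=J(\tau h-\omega\epsilon e),&\nabla\cdot Je&=\omega\mu v .
\end{aligned}
\end{equation}
They imply that
\begin{equation}\label{div}
\nabla\cdot(\epsilon e)=\tau\epsilon u,\qquad\nabla\cdot(\mu Jh)=\tau\mu v .
\end{equation}
Set $s=\Re(e\cdot\bar h)$ and $w=\epsilon|e|^2+\mu|h|^2$, so that $P=\int s$ and $2\kappa|s|\le w$. Substitution from~\eqref{sys} and~\eqref{div} gives
\begin{align}
(\tau^2+\omega^2\kappa^2)s-\tau\omega w&=-\Re(\nabla u\cdot J\nabla\bar v),\label{id1}\\
\tau\epsilon|E|^2-\omega\kappa^2s&=\Re\nabla\cdot(\bar u\epsilon e),\label{id2}\\
\tau s-\omega\epsilon|e|^2+\omega\mu|v|^2&=\Re\nabla\cdot(\bar vJe).\label{id3}
\end{align}
All three right hand sides have integral zero, the first because it is a Jacobian. Integrating~\eqref{id2}, first as it stands and then after division by $\kappa^2$, we obtain
\begin{align}
\tau W&=2\omega\int\kappa^2s,\label{id4}\\
\omega P&=\int\kappa^{-2}\epsilon\big(\tau|E|^2-2\Re(\bar u\,e\cdot\nabla\log\kappa)\big).\label{id5}
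\end{align}
The classical identity~\eqref{id4} shows that $|\tau|\le\omega\max\kappa$. Formula~\eqref{id5} is a version of the formula for the group velocity in~\cite[Section 5.2]{EMQV}. The constant $3$ comes from~\eqref{id1}.

\begin{proposition}\label{forward}
A mode at $(\tau,\omega)$ is forward if $\omega(\max\kappa-\min\kappa)\le2|\tau|$, or if $\|\nabla\log\kappa\|_\infty\le|\tau|$.
\end{proposition}

\begin{proof}
Let $\tau>0$. In the first case put $c=\omega\min\kappa+\tau$. Then $|\omega\kappa-\tau|\le c\le\omega\kappa+\tau$, which is to say that
\begin{equation}\label{pinch}
|\tau^2+\omega^2\kappa^2-c^2|\le2\tau\omega\kappa .
\end{equation}
By~\eqref{id1},
\[
c^2P=\int\big[\tau\omega w-(\tau^2+\omega^2\kappa^2-c^2)s\big],
\]
and the integrand is non-negative. If $\kappa$ is not constant, then~\eqref{pinch} is strict on the non-empty open set $\{\min\kappa<\kappa<\max\kappa\}$. So $P=0$ would force $e$ and $h$, and then $u$ and $v$, to vanish there, which is impossible. If $\kappa$ is constant, the second case applies.

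In the second case,~\eqref{id5} and $2|u||e|\le|E|^2$ give
\[
\omega P\ge\int\mu^{-1}(\tau-|\nabla\log\kappa|)|E|^2 .
\]
This is positive because $E$ does not vanish identically outside $\supp\nabla\kappa$.
\end{proof}

\begin{lemma}\label{compact}
Let $U_k$ be modes at $(\tau_k,\omega_k)$ with $\tau_k>0$, $W_k=1$, $\omega_k\to\omega\ge0$ and $\limsup P_k\le0$. Then $\omega>0$, and there is a mode of frequency $\omega$ that is not forward.
\end{lemma}

\begin{proof}
The curls and divergences of the fields are bounded in $L^2$, so $U_k$ is bounded in $H^1$. Pass to a subsequence with $\tau_k/\omega_k\to\nu\ge1$, and with $U_k\to U$ weakly in $H^1$ and strongly in $L^2_{\rm loc}$. By~\eqref{id4} every mode satisfies
\begin{equation}\label{id6}
2P=\frac\tau\omega W-2\int(\kappa^2-1)s .
\end{equation}
As $\kappa^2-1$ has compact support, the limit satisfies $2\int(\kappa^2-1)s\ge\nu$. In particular $e\ne0$.

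If $\omega=0$, then $e\in L^2$ is curl-free and $\epsilon e$ is divergence-free. Hence $\int\epsilon|e|^2=0$, a contradiction. Therefore $\omega>0$ and $U$ is a mode at $(\nu\omega,\omega)$. It has $W\le1$, so~\eqref{id6} gives $P\le0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
Since $|\tau|\ge\omega$, Proposition~\ref{forward} proves the last assertion, and shows that $\cB$ is bounded. Lemma~\ref{compact} shows that $\cB$ is closed and bounded away from $0$. For fixed $\omega\notin\cB$ it also provides a $c>0$ such that $\tau P\ge cW$ for all modes of frequency $\omega$.

It remains to verify~\eqref{mourre}, which concerns null vectors that need not solve Maxwell's equations. We drop the index $j$. Let $\hat\cL^{\epsilon,\mu}(\tau)F=0$, and put
\[
E=\sqrt\mu F,\qquad H=\frac{\nabla_\tau\times E}{i\omega\mu},\qquad\varphi=-\frac{\nabla_\tau\cdot(\epsilon E)}{\omega^2\epsilon^2\mu},\qquad E'=E-\nabla_\tau\varphi .
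\]
By~\eqref{L}, $(E',H)$ is a mode or zero. Let $W,P$ be its energy and flux. As $\nabla_\tau\cdot(\epsilon E')=0$,
\begin{equation}\label{norm}
\int\epsilon|E|^2=\frac W2+\omega^2\int\epsilon\kappa^2|\varphi|^2 .
\end{equation}
Differentiating the quadratic form of $\hat\cL^{\epsilon,\mu}(\tau)$ gives
\[
\langle\pa_\tau\hat\cL^{\epsilon,\mu}(\tau)F,F\rangle=2\Re\int\big[\omega\bar H\cdot(\hat z\times E)-i\omega^2\epsilon\bar\varphi E_z\big].
\]
Insert $E=E'+\nabla_\tau\varphi$. Integration by parts shows that $\int\bar H\cdot(\hat z\times\nabla\varphi)=-i\omega\int\epsilon\varphi\bar E'_z$. So the two cross terms have a purely imaginary sum, and
\[
\tau\langle\pa_\tau\hat\cL^{\epsilon,\mu}(\tau)F,F\rangle=2\omega\tau P+2\omega^2\tau^2\int\epsilon|\varphi|^2 .
\]
With~\eqref{norm} and $|\tau|\ge\omega$ this proves~\eqref{mourre}. The same argument applies to $\cL^{\mu,\epsilon}$, because $(E,H)\mapsto(H,-E)$ interchanges $\epsilon$ and $\mu$ and preserves $W$ and $P$. \qed

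\section{Symmetric Wave-guides}\label{s.sym}

Write~\eqref{max} as $MU=\omega\gamma U$, where $M(E,H)=(i\nabla\times H,-i\nabla\times E)$ and $\gamma=\operatorname{diag}(\epsilon,\mu)$. Replacing $\nabla$ with $\nabla_\tau$ gives $M(\tau)=M(0)+\tau\Sigma$, where $\Sigma$ is a constant Hermitian matrix with $\Sigma U\cdot\bar U=2s$.

For a guide, $\gamma^{-1}M(\tau)$ is self adjoint on $L^2(\gamma\,dy)$. Its spectrum is symmetric about $0$, and in $0<|\omega|<|\tau|$ it consists of isolated eigenvalues of finite multiplicity~\cite{JP}. By analytic perturbation theory~\cite{K}, these are locally given by analytic branches $\omega_l(\tau)$, with orthonormal analytic eigenvectors $U_l(\tau)$. The slopes $\omega_l'=2P(U_l)$ are the eigenvalues of the form $2P$ on the eigenspace.

Let $\rho_\vartheta$ be the rotation through $\vartheta$ about the $z$-axis, and define
\[
\cS_\vartheta(E,H)=\big(i\rho_\vartheta^{-1}H\circ\rho_\vartheta,\ -i\rho_\vartheta^{-1}E\circ\rho_\vartheta\big).
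\]
Fix an integer $m\ge8$. Let $\Theta$ be either $\bbR$, or $\{\pi/N\}$ for an integer $N\ge2m$. We call a guide \emph{symmetric} if $\epsilon\circ\rho_\vartheta=\mu$ and $\mu\circ\rho_\vartheta=\epsilon$ for $\vartheta\in\Theta$. In that case $\cS_\vartheta$ commutes with $M$ and $\gamma$. We call a field \emph{symmetric} if $\cS_\vartheta U=e^{im\vartheta}U$ for $\vartheta\in\Theta$.

Let $(r,\phi)$ be polar coordinates in the $y$-plane. If $\Theta=\bbR$, a field is symmetric when $H=-iE$ and it has \emph{angular momentum} $m$, that is, its cylindrical components depend on $\phi$ through the factor $e^{im\phi}$. If $\Theta=\{\pi/N\}$, the cylindrical components of $E+iH$ contain only the harmonics in $m+2N\bbZ$, and those of $E-iH$ only the harmonics in $m+N+2N\bbZ$. In both cases
\begin{equation}\label{harm}
\text{the Cartesian components contain no harmonic $e^{ik\phi}$ with $|k|\le6$.}
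\end{equation}

Fix a smooth $\chi:\bbR\to[0,1]$, equal to $0$ for $z\le0$ and to $1$ for $z\ge1$. The \emph{termination} of a guide is the one-channel network with coefficients $\gamma_*(y,z)=\gamma(y)^{\chi(z)}$. It has the same symmetry as the guide, and inherits any bounds $1\le\kappa\le K$.

\begin{proposition}\label{term}
Consider a symmetric guide with $\kappa\ge1$. Suppose that it has a symmetric backward mode at $(\tau_0,\omega_0)$, with $\tau_0>\omega_0$. Suppose also that all symmetric modes with $\tau<0$ and frequency near $\omega_0$ are forward. Then every neighborhood of $\omega_0$ contains an open interval $I$ such that, for each $\omega\in I$, equation~\eqref{max} for the termination has a non-zero solution
\begin{equation}\label{form}
U=\chi(z)\sum_lc_le^{i\tau_lz}U_l(y)+Z .
\end{equation}
Here the sum is finite, the $U_l$ are modes with $\tau_l>\omega$, and for every $\alpha$, uniformly in all directions,
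\begin{equation}\label{somm}
\pa^\alpha Z=O(|x|^{-1}),\qquad(\pa_{|x|}-i\omega)\pa^\alpha Z=O(|x|^{-2}).
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{a.lap}. The idea is to send energy toward the end of the guide in the backward mode, whose phase moves outward. The symmetry prevents it from being reflected into a mode whose phase moves inward.

\begin{lemma}\label{out}
The solutions in Proposition~\ref{term} are outgoing.
\end{lemma}

\begin{proof}
The $U_l$ decay exponentially, so the Sommerfeld condition holds away from the direction $\hat z$. Let $F$ be $E/\sqrt\mu$ or $H/\sqrt\epsilon$, and set
\[
A=\big(-i\langle x\rangle^{-1}x\cdot\nabla-\omega\big)\prod_l(-i\pa_z-\tau_l).
\]
This operator annihilates the mode terms of $F$ outside $0\le z\le1$. By~\eqref{somm} we have $AZ\in L^2$, and all derivatives of $Z$ are square integrable on the channel. Hence $AF\in L^2$.

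The indicial operator of $A$ is the scalar $a(\tau)=(\tau-\omega)\prod(\tau-\tau_l)$. Let $p$ be the order of $A$. Then
\[
A'=(1-\nabla^2)^{-2p}(A^*A+\cL^{2p})\in\Psi^{0,0}_{3\mathrm{sc}}
\]
satisfies $A'F\in L^2$. Its indicial operator is
\[
(1+\tau^2-\nabla_y^2)^{-2p}\big(a(\tau)^2+\hat\cL(\tau)^{2p}\big),
\]
which is invertible whenever $a(\tau)\neq0$. Thus no $\tau<0$ belongs to $\WF^{*,0}_{3\mathrm{sc}}(F)$.
\end{proof}

\section{Graded Index Fibers}\label{s.fiber}

In this section we prove part 2 of Theorem~\ref{thmB}, and Theorem~\ref{thmC}. Fix $1<\tau<L$ and let $r_0=1/L$. Choose smooth functions $\sigma,\Psi$, with derivatives in $[0,1]$, as follows: $\sigma(r)\ge r$ is constant near $0$ and equals $r$ for $r\ge r_0/2$, while $\Psi(t)$ equals $0$ for $t\le-1$ and $t$ for $t\ge1$. For large $m$ define
\[
\ell(r)=\Psi\big(\log(mL)+1-L\sigma(r)\big),\qquad n=\exp\ell .
\]
Then $n\ge1$ and $-L\le\ell'\le0$, and $n=1$ for $r\ge r_m$, where $r_m$ is of order $\log m$. Also $n\le\max\{mL\exp(1-Lr),3\}$, and $n=mL\exp(1-Lr)$ on a fixed neighborhood of $r_0$. Note that $Lr\exp(1-Lr)$ has its strict maximum, $1$, at $r_0$. We consider two guides with $\kappa=n$:
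\[
\text{(I)}\quad\epsilon=\mu=n;\qquad\qquad\text{(II)}\quad\epsilon=n^2,\ \mu=1 .
\]
Limits are taken as $m\to\infty$, and for functions $o(1)$ refers to the norm of $L^2(\bbR^2)$.

\begin{lemma}\label{agmon}
For either guide, consider modes at $(\tau,\omega_m)$ with angular momentum $m$, with $W=1$, and with $\limsup\omega_m\le1$. Then $\omega_m\to1$, and for each $\eta>0$ the energy in $|r-r_0|>\eta$ is $O(m^{-\infty})$. With $a=\sqrt\epsilon\,u$ and $b=i\sqrt\mu\,v$ we have
\begin{gather}
\sqrt\epsilon\,e_r=-b+o(1),\quad i\sqrt\mu\,h_\phi=a+o(1),\quad\|a\|^2+\|b\|^2\to\tfrac12,\label{pol}\\
(mL)^2P=\tfrac12\tau-2L\Re\langle a,b\rangle+o(1).\label{fluxab}
\end{gather}
\end{lemma}

\begin{proof}
We use Agmon's method~\cite{A}. Let $\Phi=\sqrt m\min\{|r-r_0|,1\}$, $d=|\Phi'|+|\ell'|$ and $F=\exp(\Phi)(\sqrt\epsilon E,\sqrt\mu H)$. Maxwell's equations give
\[
|\nabla_\tau\times F|\le(\omega_mn+d)|F|,\qquad|\nabla_\tau\cdot F|\le d|F| .
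\]
The Cartesian components of $F$ contain only the harmonics $m$ and $m\pm1$. Since $\|\nabla_\tau F\|^2=\|\nabla_\tau\times F\|^2+\|\nabla_\tau\cdot F\|^2$, it follows that
\begin{equation}\label{ag}
\int V|F|^2\le0,\qquad V=\frac{(m-1)^2}{r^2}+\tau^2-(\omega_mn+d)^2-d^2 .
\end{equation}
For $r\ge r_m$ we have $V=\tau^2-\omega_m^2$, and for $r\le r_m$ we have $rn\le m$ and $rd=o(m)$. If $\omega_m\le1-c$ along a subsequence, then eventually $V>0$ everywhere, contradicting~\eqref{ag}. So $\omega_m\to1$. For fixed $\eta$ and large $m$ we likewise have $V\ge c>0$ on $|r-r_0|\ge\eta/2$, and $V\ge-Cm^2$ everywhere. Now~\eqref{ag} gives the asserted decay.

Because of this decay, we may replace $n/(mL)$, $m/(rn)$ and $\ell'$ by their values $1$, $1$ and $-L$ at $r_0$. From~\eqref{sys},
\[
imv/r=\tau h_r-\omega_m\epsilon e_r,\qquad imu/r=\tau e_\phi-\omega_m\mu h_\phi,
\]
which gives the first two relations in~\eqref{pol}. As $|P|\le\int w/(2n)\to0$, identity~\eqref{id3} gives $\int\epsilon|e|^2=\|b\|^2+o(1)$, and hence the third. Finally~\eqref{fluxab} follows from~\eqref{id5}.
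\end{proof}

\subsection{Proof of Theorem~\ref{thmB}, Part 2}
Take $1<\tau<L<c$ and the guide (I), which is symmetric with $\Theta=\bbR$. For a fixed non-zero $\psi\in C_c^\infty(\bbR)$ let
\[
E=\psi\big(\sqrt m\,(r-r_0)\big)e^{im\phi}(i\hat z-\hat r),\qquad H=-iE .
\]
Then $\|\nabla_\tau\times E-(m/r)E\|\le C\sqrt m\|E\|$, and $m/(rn)=1+O(1/m)$ on the support of $E$. So the restriction of $\gamma^{-1}M(\tau)$ to symmetric fields has a point $\omega_m=1+O(m^{-1/2})$ in its spectrum. As $\tau>1$, this is an eigenvalue for large $m$. A symmetric mode has $v=-iu$, that is, $a=b$. By Lemma~\ref{agmon}, $(mL)^2P\to(\tau-L)/2<0$, so the mode is backward for large $m$.

Now consider a symmetric mode at any $(\tau',\omega)$ with $\tau'<0$. The right hand side of~\eqref{id1} is $(m/r)\pa_r|u|^2$. The function $g=(\tau'^2+\omega^2n^2)^{-1}$ is non-decreasing in $r$, and $u$ vanishes at $0$ and at infinity. Hence
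\[
P=\tau'\omega\int gw\,dy-2\pi m\int_0^\infty g'|u|^2\,dr<0,
\]
and the mode is forward. Proposition~\ref{term} and Lemma~\ref{out} apply. They give an interval $I$ close to $1$, on which $c\,\omega>L\ge\|\nabla\log n\|_\infty$. \qed

\subsection{Proof of Theorem~\ref{thmC}}
Take $L<c$ and $1<\tau<\sqrt3L/2$, and the guide (II). We compare Maxwell's equations with a scalar problem. Let $\varpi^2$ be the infimum of
\[
\int(|\nabla\psi|^2+\tau^2|\psi|^2)\Big/\int n^2|\psi|^2
\]
over functions $\psi(r)e^{im\phi}$. A trial function as above gives $\limsup\varpi\le1<\tau$. So the infimum lies below the essential spectrum, and is attained by a solution of $(-\nabla^2+\tau^2)\psi=\varpi^2n^2\psi$ with $\|\psi\|=1$. Multiplying this equation by $\exp(2\Phi)\bar\psi$ shows that~\eqref{ag} holds for $F=\exp(\Phi)\psi$, with $\varpi$ in place of $\omega_m$. Thus $\psi$ concentrates at $r_0$ as in Lemma~\ref{agmon}.

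The field $H=J\nabla\psi$ is divergence-free, and $\int|H|^2$ is at least a constant multiple of $m^2$. Integration by parts gives
\[
\int n^{-2}|\nabla_\tau\times H|^2=\int n^{-2}\big(|\nabla^2\psi|^2+\tau^2|\nabla\psi|^2\big)=\varpi^2\int|H|^2+\frac{\tau^2}2\int\nabla^2(n^{-2})|\psi|^2 .
\]
The last term is $O(m^{-2})$. By the min-max principle there is a mode of angular momentum $m$ at $(\tau,\omega_m)$, with $\omega_m^2\le\varpi^2+O(m^{-4})$. Normalize it so that $W=1$; then Lemma~\ref{agmon} applies. Since $n=O(m)$, on functions of angular momentum $m$ we have
\begin{equation}\label{Lam}
\Lambda:=-\nabla^2+\tau^2-\omega_m^2n^2\ge(\varpi^2-\omega_m^2)n^2\ge-Cm^{-2}.
\end{equation}

For $\mu=1$, equations~\eqref{sys} and~\eqref{div} imply the exact relations
\[
\Lambda u=2\tau\ell'e_r,\qquad\big(\Lambda+n\nabla^2(n^{-1})\big)\frac vn=-2\tau\ell'\,\frac{h_\phi}n .
\]
The function $n\nabla^2(n^{-1})$ is bounded uniformly in $m$, and equals $L^2+L/r$ near $r_0$. Put $a'=mLu$ and $b'=imLv/n$. By Lemma~\ref{agmon}, $a'=a+o(1)$, $b'=b+o(1)$, and
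\[
\Lambda\begin{pmatrix}a'\\b'\end{pmatrix}=\begin{pmatrix}0&2\tau L\\2\tau L&-2L^2\end{pmatrix}\begin{pmatrix}a'\\b'\end{pmatrix}+o(1).
\]
This constant matrix has one eigenvalue of each sign. By~\eqref{Lam}, the component of $(a',b')$ along the negative eigenvector is $o(1)$. The positive eigenvector is $(\cos t,\sin t)$, where $\sin2t=2\tau/\sqrt{L^2+4\tau^2}$. Hence $2\Re\langle a,b\rangle\to\frac12\sin2t$, and~\eqref{fluxab} gives
\[
(mL)^2P\to\frac\tau2\Big(1-\frac{2L}{\sqrt{L^2+4\tau^2}}\Big).
\]
This is negative because $4\tau^2<3L^2$. \qed

\section{Contrast Ratios Above 3}\label{s.wires}

The proof of Proposition~\ref{forward} suggests what an extremal mode must look like. It should have $2\kappa s=w$ where $\kappa$ is largest, and $2\kappa s=-w$ where $\kappa$ is smallest. We arrange this with a thin core of index $K$, whose boundary carries a row of thinner wires. These have large $\epsilon$ and large $\mu$ alternately, but the same product $\epsilon\mu$ as the core.

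\subsection{The Guides and Their Limit}
Fix $K>3$ and $m=8$, and let $N$ be large. For $j\in\bbZ/2N\bbZ$ let $p_j$ be the point of the unit circle with $\phi=j\pi/N$. Let $D_j\subset D_j'$ be the disks about $p_j$ of radii $1/(2N)$ and $1/N$; the $D_j'$ are disjoint. Choose a radial, non-increasing $\psi\in C_c^\infty(\{|y|<\frac12\})$ with $K\int\psi=2\pi m(K+1)$. Set
\[
Y=\big(1+N^3\psi(N(y-p_j))\big)^{(-1)^j}\ \text{ on }D_j,\qquad Y=1\ \text{ elsewhere}.
\]
Let $\kappa$ be a smooth radial function with values in $[1,K]$, equal to $K$ for $r\le1+1/N$ and to $1$ for $r\ge1+2/N$. Put $\epsilon=\kappa Y$ and $\mu=\kappa/Y$. As $N\to\infty$,
\begin{equation}\label{meas}
N^{-2}\epsilon\,dy\to m(K+1)\,d\phi|_{r=1}\quad\text{weakly, as measures on bounded sets}.
\end{equation}

Our guide is $G_N=(\epsilon(Ny),\mu(Ny))$, which is symmetric with $\Theta=\{\pi/N\}$. We use $Ny$ as the variable, call it $y$ again, and multiply $u$ and $v$ by $N$. We also allow a source $F=\beta(r)e^{im\phi}\hat r$, with $\beta\in C_c^\infty((0,1))$. Then~\eqref{sys} becomes
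\begin{equation}\label{sysN}
\begin{aligned}
\nabla u&=\tau e-\omega\mu h+F,&\qquad\nabla\cdot h&=\omega N^{-2}\epsilon u,\\
\nabla v&=J(\tau h-\omega\epsilon e)-iF,&\nabla\cdot Je&=\omega N^{-2}\mu v .
\end{aligned}
\end{equation}
This is the equation $(M(\tau)-\omega\gamma)U=-(iJF,JF)$ for $G_N$, and its right hand side is symmetric. Up to a constant factor, the energy is
\[
W_N=\int\big[\epsilon|e|^2+\mu|h|^2+N^{-2}(\epsilon|u|^2+\mu|v|^2)\big]dy .
\]
Let $n=K$ for $r<1$ and $n=1$ for $r>1$.

\begin{lemma}\label{homog}
Consider symmetric solutions of~\eqref{sysN} at $(\tau_N,\omega_N)\to(\tau,\omega)$, where $N\to\infty$, $\omega>0$ and $W_N$ is bounded. Along a subsequence, $e$, $h$ and $u$ converge weakly in $L^2_{\rm loc}(\{r\ne1\})$ to
\[
(f\hat r+ig\hat\phi)e^{im\phi},\qquad(g\hat r+if\hat\phi)e^{im\phi},\qquad u(r)e^{im\phi}.
\]
Here $f,g\in L^2(r\,dr)$, $u$ is continuous on $(0,\infty)$, and
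\begin{equation}\label{ode}
\begin{gathered}
u'=\tau f-\omega ng+\beta,\qquad mu=r(\tau g-\omega nf),\\
(rg)'=mf+\omega m(K+1)u(1)\,\delta(r-1).
\end{gathered}
\end{equation}
If $\beta=0$ and $W_N=1$, then the limit is not zero.
\end{lemma}

This lemma is proved in Appendix~\ref{a.hom}.

On an interval where $n$ is constant and $\beta=0$, equations~\eqref{ode} give $(rg)'=mf$ and $(rf)'=mg$. So when $\beta\equiv0$, square integrability forces
\begin{equation}\label{explicit}
f=g=ar^{m-1}\ \text{ for }r<1,\qquad-f=g=br^{-m-1}\ \text{ for }r>1,
\end{equation}
with constants $a,b$. The conditions at $r=1$ are
\[
mu(1)=(\tau-K\omega)a=(\tau+\omega)b,\qquad b-a=\omega(K+1)\,mu(1).
\]
If $u(1)=0$, they imply $a=b=0$. Multiplying the last equation by $(\tau+\omega)(K\omega-\tau)$, we find that there is a non-zero solution exactly on the curve
\begin{equation}\label{hyp}
\Gamma=\{(\tau,\omega):\ \omega>0,\ (\tau+\omega)(K\omega-\tau)=1\},
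\end{equation}
and that this solution has $a\ne0$.

The two factors in~\eqref{hyp} have a positive sum, so both are positive. Thus $\Gamma$ does not meet $\{\tau\le-\omega\}$. It is parameterized by $t=\tau+\omega>0$:
\[
\tau=\frac{Kt-t^{-1}}{K+1},\qquad\omega=\frac{t+t^{-1}}{K+1}.
\]
Hence $\Gamma$ is a graph $\omega=\Omega(\tau)$, and we have both $\tau>\omega$ and $\Omega'<0$ on the arc
\begin{equation}\label{arc}
\frac2{K-1}<t^2<1 .
\end{equation}
This arc is non-empty precisely when $K>3$.

\subsection{Proof of Theorem~\ref{thmB}, Part 1}
Lemma~\ref{homog} has two consequences.

(i) \emph{For large $N$, a given compact subset of $\{\omega>0\}\setminus\Gamma$ carries no symmetric mode of $G_N$.} This is immediate from the last assertion of the lemma.

(ii) \emph{If $(\tau,\omega)\in\Gamma$, then the distance from $\omega$ to the spectrum of $\gamma^{-1}M(\tau)$ on symmetric fields tends to $0$.} Suppose not, and fix $\beta\ge0$, $\beta\not\equiv0$. Along a subsequence,~\eqref{sysN} then has symmetric solutions with $W_N$ bounded. These yield a solution $(u,f,g)$ of~\eqref{ode}. Let $(u_0,f_0,g_0)$ be the homogeneous solution~\eqref{explicit} with $a=1$. From~\eqref{ode},
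\[
\big(r(ug_0-u_0g)\big)'=r\beta g_0=\beta r^m .
\]
For $r$ near $0$, and again for $r>1$, square integrability makes $(u,f,g)$ a multiple of $(u_0,f_0,g_0)$. So $ug_0-u_0g$ vanishes there, and $\int\beta r^mdr=0$, a contradiction.

Choose a closed subarc $\tau_1\le\tau\le\tau_2$ of~\eqref{arc}. Take $\eta>0$ so small that $\Omega(\tau_1)-\eta>\Omega(\tau_2)+\eta$, and that the strip $|\omega-\Omega(\tau)|\le\eta$ over $[\tau_1,\tau_2]$ lies in $\{0<\omega<\tau\}$. For large $N$, (ii) provides a symmetric mode in the strip over $\tau_1$. By (i) there are none on its upper and lower edges. So an eigenvalue branch runs the whole length of the strip. It ends lower than it starts, and hence has negative slope at some point $(\tau_0,\omega_0)$. This is a symmetric backward mode with $\tau_0>\omega_0$.

Modes with $\tau<0$ satisfy $-K\omega\le\tau\le-\omega$. By (i), for large $N$ there are no such symmetric modes with frequency in a given compact subinterval of $(0,\infty)$. Proposition~\ref{term} and Lemma~\ref{out}, applied to $G_N$, complete the proof. \qed

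\appendix

\section{Proof of Proposition~\ref{term}}\label{a.lap}

All fields in this appendix are symmetric. Let $q=\gamma-1$ and $q_*=\gamma_*-1$, and let $D$ be an open disk about the origin containing $\supp q$. For $c>0$, let $X$ be the space of symmetric fields $F$ with $\exp(c|y|)F\in L^2(\bbR^2)$. We will take $c$ smaller than the decay rates of the finitely many modes that occur.

\subsection{The Indicial Resolvents}
For $\Re\zeta>0$ and $\Im\zeta>0$ put $R_0=(M(\tau)-\zeta)^{-1}$ and $R=(M(\tau)-\zeta\gamma)^{-1}$. We regard these as maps from $X$ to $L^2(D)$. We have
\[
R_0=\big(M(\tau)+\zeta+\zeta^{-1}\nabla_\tau\nabla_\tau\cdot{}\big)G,\qquad G=(-\nabla_y^2+\lambda)^{-1},\quad\lambda=\tau^2-\zeta^2 .
\]
The kernel of $G$ is $(2\pi)^{-1}\mathsf K_0(\sqrt\lambda|y-y'|)$, where $\mathsf K_k$ denotes the Macdonald function. As a map $X\to H^2(D)$, $G$ is holomorphic for $\lambda\notin(-\infty,0]$. In the neighborhood $|\Re\sqrt\lambda|<c$ of this half-line, it differs by a holomorphic family from the operator with kernel
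\[
-\frac{\log\lambda}{4\pi}\sum_{k\ge0}\frac{\lambda^k|y-y'|^{2k}}{4^k(k!)^2}.
\]
By~\eqref{harm} the terms with $k\le6$ annihilate $X$. So the singular part is $\lambda^7\log\lambda$ times a holomorphic family, and $R_0$ extends to a $C^6$ function of $\tau\in\bbR$ and $\Im\zeta\ge0$.

On $L^2(D)$ let $T=1-\zeta R_0q$. For $\Im\zeta>0$ it has the inverse $1+\zeta Rq$, and $R=T^{-1}R_0$. The difference of two values of $G$ has order $-4$, so $T(\tau,\zeta)-T(\tau,\zeta')$ is compact. By continuity, $T$ is Fredholm of index zero for real $\zeta=\omega$ as well. A null vector of $T(\tau,\omega)$ extends to a solution $U=\omega R_0qU$ of~\eqref{sys} on $\bbR^2$.

If $|\tau|<\omega$, then outside $D$ the components of $U$ are outgoing solutions of the Helmholtz equation with wave number $k=\sqrt{\omega^2-\tau^2}$. The flux of $\Re(E\times\bar H)$ through a large circle is zero. By~\eqref{sys} it also equals $(\omega/k)\oint(|u|^2+|v|^2)+o(1)$. Rellich's lemma and unique continuation give $U=0$.

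If $|\tau|=\omega$, then $U=O(r^{-7})$ by~\eqref{harm}, so a non-zero $U$ is a mode. It satisfies $M(0)U=\omega(\gamma\mp\Sigma)U$. The matrix $\gamma\mp\Sigma$ is non-negative, and is positive definite on $\{\kappa>1\}$, which is non-empty since $\omega_0<\tau_0\le\omega_0\max\kappa$. For a fixed sign, the fields $(\gamma\mp\Sigma)^{1/2}U$ belonging to different $\omega$ are therefore non-zero and orthogonal. So this case occurs for only countably many $\omega$.

The analytic branches $\omega_l(\tau)$ have only countably many critical values. Choose a frequency close to $\omega_0$ outside these two countable sets. Then $T$ is invertible for $\tau$ in a neighborhood of $[-\omega,\omega]$. Outside this neighborhood finitely many branches meet the level $\omega$, at points $\tau_l$ with $\omega_l'(\tau_l)\ne0$. These properties persist for $\omega$ in an open interval $I$. By the hypotheses, one of the branches, labeled $b$, has $\tau_b>\omega$ and $\omega_b'<0$, and
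\begin{equation}\label{signs}
\omega_l'(\tau_l)>0\quad\Longrightarrow\quad\tau_l>\omega .
\end{equation}

\subsection{Kernel Estimates}
Fix $\omega\in I$ and let $\zeta=\omega+i\delta$. All estimates below are uniform for small $\delta>0$. Let $\tau_l(\zeta)$ be the local inverse of $\omega_l$; its imaginary part has the sign of $\omega_l'$. Separating the eigenvalue branches from the resolvent gives
\[
R=\sum_l\frac{A_l(\zeta)}{\tau-\tau_l(\zeta)}+R' .
\]
Here $A_l(\zeta)$ is bounded, with range spanned by $U_l(\tau_l(\zeta))$, and $R'$ is bounded in $C^6$ on compact $\tau$-intervals.

For large $|\tau|$, the operator $\gamma^{-1}M(\tau)$ has no non-zero spectrum of modulus less than $|\tau|/\max\kappa$. Let $\tau'$ be complex, with $|\tau'-\tau|$ less than a small multiple of $|\tau|$. By a Neumann series, the resolvent of $\gamma^{-1}M(\tau')$ is $O(1/|\tau|)$ on the circle of radius $|\tau|/(2\max\kappa)$. The corresponding Riesz projection $\Pi(\tau')$ is bounded and holomorphic. We have $M(\tau')\Pi(\tau')=0$, because this holds for real $\tau'$. Thus $R(\tau')=-\zeta^{-1}\Pi(\tau')\gamma^{-1}+O(1/|\tau|)$, and Cauchy's estimates give $\pa_\tau^6R=O(|\tau|^{-6})$. The same holds for $R_0$.

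So $R_0$ and $R'$ are bounded, with integrable sixth derivatives. Now let $R_0$ and $R$ act on fields on $\bbR^3$, as Fourier multipliers in $z$. Their convolution kernels, with values in the operators from $X$ to $L^2(D)$, satisfy
\begin{equation}\label{kern}
\begin{aligned}
\check R_0(z)&=O(|z|^{-6})&&\text{for }|z|\ge1,\\
\check R(z)&=i\sum_{\omega_l'>0}e^{i\tau_l(\zeta)z}A_l(\zeta)+O(z^{-6})&\quad&\text{for }z\ge1 .
\end{aligned}
\end{equation}

\subsection{Passage to the Limit}
We use a normalization argument in the manner of Eidus~\cite{E}. The field
\[
f=-(M-\omega\gamma_*)(\chi e^{i\tau_bz}U_b)
\]
is supported in $0\le z\le1$, and decays exponentially with all its derivatives. By self adjointness and elliptic regularity, $(M-\zeta\gamma_*)^{-1}f$ lies in every Sobolev space. Let
\[
V_\delta=t_\delta(M-\zeta\gamma_*)^{-1}f,\qquad a_\delta(z)=\|V_\delta(\cdot,z)\|_{L^2(D)},
\]
where $t_\delta>0$ is chosen so that
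\begin{equation}\label{normal}
t_\delta+\sup_za_\delta(z)=1 .
\end{equation}
We have the two representations
\[
V_\delta=R_0(t_\delta f+\zeta q_*V_\delta)=R\big(t_\delta f+\zeta(q_*-q)V_\delta\big).
\]
The first source is supported in $z\ge0$. So~\eqref{kern} gives $a_\delta(z)\le C|z|^{-5}$ for $z\le-1$, and $S_\delta=t_\delta+\int_{-\infty}^1a_\delta$ is bounded. The second source is supported in $z\le1$. So for $z\ge2$ we have, in $L^2(D)$,
\begin{equation}\label{expand}
V_\delta=\sum_{\omega_l'>0}c_{l,\delta}\,e^{i\tau_l(\zeta)z}U_l(\tau_l(\zeta))+O(S_\delta z^{-6}),\qquad|c_{l,\delta}|\le CS_\delta .
\end{equation}

Let $Z_\delta\in L^2(\bbR^3)$ be $V_\delta$ minus $\chi(z)$ times this sum. Then $(M-\zeta)Z_\delta=\zeta q_*Z_\delta+f_\delta$, where $f_\delta$ has the support and decay properties of $f$, uniformly in $\delta$. By~\eqref{expand} and interior elliptic estimates, every derivative of $q_*Z_\delta$ is $O(\langle x\rangle^{-6})$. Applying $M+\zeta+\zeta^{-1}\nabla\nabla\cdot$ to the equation, we get
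\[
Z_\delta=\frac{e^{i\zeta|x|}}{4\pi|x|}*F_\delta,\qquad|\pa^\alpha F_\delta|\le C_\alpha\langle x\rangle^{-6}.
\]
Choose a sequence $\delta\to0$ along which $t_\delta\to t$, $c_{l,\delta}\to c_l$, and $F_\delta\to F$ locally with all derivatives. Then $V_\delta$ converges locally uniformly to
\[
V=\chi\sum_{\omega_l'>0}c_le^{i\tau_lz}U_l+Z,\qquad Z=\frac{e^{i\omega|x|}}{4\pi|x|}*F,
\]
and $(M-\omega\gamma_*)V=tf$.

To see~\eqref{somm}, split the convolution at $|x'|=|x|/2$. On the inner part, $\pa_{|x|}-i\omega$ applied to the kernel is $O(|x|^{-2}+|x'|^2|x|^{-3})$. The outer part contributes $O(|x|^{-4})$.

The field $U=t\chi e^{i\tau_bz}U_b+V$ solves~\eqref{max}, and by~\eqref{signs} it has the form~\eqref{form}. Suppose that $U=0$. The waves $e^{i\tau_lz}U_l$ are linearly independent and $Z\to0$ at infinity, so $t=0$, and then $V=0$. Dominated convergence gives $S_\delta\to0$. The bound $a_\delta\le C|z|^{-5}$ for $z\le-1$, local uniform convergence, and~\eqref{expand} now show that $\sup a_\delta\to0$. This contradicts~\eqref{normal}. \qed

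\section{Proof of Lemma~\ref{homog}}\label{a.hom}

Let $B=\{r<2\}$. We begin with a scalar compactness statement.

\begin{lemma}\label{scalar}
Suppose that $\varphi_N\in H^1(B)$ satisfies $\varphi_N\circ\rho_{2\pi/N}=e^{2\pi im/N}\varphi_N$, and that $\int_BY|\nabla\varphi_N|^2$ is bounded. Then there is a function $\varphi(r)e^{im\phi}\in H^1(B)$ to which a subsequence converges in $L^2(B\cap\{|r-1|>\eta\})$, for all $\eta>0$, and along this subsequence
\begin{equation}\label{trace}
N^{-2}\int_BY|\varphi_N-\varphi(1)e^{im\phi}|^2\to0 .
\end{equation}
The same holds with $Y^{-1}$ in place of $Y$.
\end{lemma}

\begin{proof}
Define $\tilde\varphi_N$ by replacing $\varphi_N$, in each $D_j$ with $j$ odd, with the harmonic function having the same boundary values. By scaling,
\[
\int_{D_j}|\nabla\tilde\varphi_N|^2\le C\int_{D_j'\setminus D_j}|\nabla\varphi_N|^2 .
\]
Outside these disks $Y\ge1$. By symmetry $\tilde\varphi_N$ has mean zero, so it is bounded in $H^1(B)$. A subsequence converges weakly in $H^1(B)$, strongly in $L^2(B)$, and strongly in $L^2$ of the unit circle. Only harmonics in $m+N\bbZ$ are present, so the limit has the form $\varphi(r)e^{im\phi}$.

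Let $c_j$ be the mean of $\tilde\varphi_N$ on the arc $D_j'\cap\{r=1\}$. Convergence of the traces gives
\[
N^{-1}\sum_j|c_j-\varphi(1)e^{imj\pi/N}|^2\to0,
\]
and the scaled Poincar\'e inequality gives $\int_{D_j}|\tilde\varphi_N-c_j|^2\le CN^{-2}\int_{D_j'}|\nabla\tilde\varphi_N|^2$. On the even disks $N^{-2}Y\le CN$, and elsewhere $Y\le1$. This proves~\eqref{trace} for $\tilde\varphi_N$.

On an odd disk, $g=\varphi_N-\tilde\varphi_N$ lies in $H^1_0(D_j)$. There $Y$ is non-decreasing in $|y-p_j|$, so
\[
2\int Y|g|^2\le\int\nabla\cdot\big(Y(y)\,(y-p_j)\big)|g|^2\le N^{-1}\int Y|g||\nabla g| .
\]
Hence $\int_BY|g|^2=O(N^{-2})$, and~\eqref{trace} follows. The last statement holds because $Y^{-1}=Y\circ\rho_{\pi/N}$.
\end{proof}

\emph{The limiting equations.} Denote the solutions in Lemma~\ref{homog} by $(e_N,h_N,u_N,v_N)$. On a compact subset of $\{r\ne1\}$ we have $\epsilon=\mu=n$ for large $N$. So $e_N$, $h_N$ and $\nabla u_N$ are bounded in $L^2_{\rm loc}(\{r\neq1\})$. So is $u_N$, as its angular means vanish. Pass to weak limits. The description of the harmonics in Section~\ref{s.sym} shows that the limits have angular momentum $m$ and satisfy $Jh=-ie$. They therefore have the stated form, and the energy bound gives $f,g\in L^2(r\,dr)$. Away from $r=1$, equations~\eqref{ode} follow from~\eqref{sysN}.

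By~\eqref{sysN}, $\int Y|\nabla u_N|^2$ is bounded. Lemma~\ref{scalar} shows that $u$ is continuous at $r=1$, and that~\eqref{trace} holds for $u_N$.

Given $\theta\in C_c^\infty(B)$, modify it inside each $D_j'$ so that it equals $\theta(p_j)$ on $D_j$. This can be done so that the resulting functions $\theta_N$ converge uniformly to $\theta$ and have uniformly bounded gradients. We have
\[
-\int h_N\cdot\nabla\theta_N=\omega_N\int N^{-2}\epsilon u_N\theta_N .
\]
On the support of $\nabla\theta_N$ we have $\mu\ge1$. So the annulus $|r-1|<\eta$ contributes $O(\sqrt\eta)$ to the left hand side, which therefore tends to $-\int h\cdot\nabla\theta$. By~\eqref{meas} and~\eqref{trace}, the right hand side tends to
\[
\omega m(K+1)u(1)\int_{r=1}e^{im\phi}\theta\,d\phi .
\]
This is the last equation in~\eqref{ode}.

\emph{The limit is not zero.} Let $\beta=0$ and $W_N=1$, so that we have modes and $|\tau_N|\ge\omega_N$. Suppose that the limit vanishes. By~\eqref{trace} and the symmetry,
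\begin{equation}\label{long}
N^{-2}\int_B\epsilon|u_N|^2=N^{-2}\int_B\mu|v_N|^2\to0 .
\end{equation}
For $r>5/4$ the Cartesian components of the fields are annihilated by $\nabla^2-\sigma_N^2$, where $\sigma_N^2=N^{-2}(\tau_N^2-\omega_N^2)\ge0$. By interior estimates they tend to zero uniformly on $r=3/2$. Each harmonic is a multiple of $\mathsf K_k(\sigma_Nr)$ or $r^{-k}$, with $k\ge7$, and so decreases at least as fast as $r^{-7}$. Hence the energy in $r\ge3/2$ tends to zero.

Let $\theta\in C_c^\infty(B)$ be radial and equal to $1$ for $r\le3/2$. Decompose
\[
\theta e_N=\nabla\varphi_N+\epsilon^{-1}J\nabla\varphi_N'
\]
orthogonally in $L^2(B;\epsilon\,dy)$, with $\varphi_N\in H^1_0(B)$ and $\varphi'_N$ of mean zero. By uniqueness, both potentials have the symmetry required in Lemma~\ref{scalar}. Both $\int Y|\nabla\varphi_N|^2$ and $\int Y^{-1}|\nabla\varphi_N'|^2$ are bounded. So, along a subsequence, $N^{-2}\int_B\epsilon|\varphi_N|^2$ and $N^{-2}\int_B\mu|\varphi_N'|^2$ are bounded, as are the $L^2$-norms of both potentials on $\supp\nabla\theta$. Now
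\[
\int\epsilon|\theta e_N|^2=-\int\nabla\cdot(\theta\epsilon e_N)\,\bar\varphi_N+\int\nabla\cdot(\theta Je_N)\,\bar\varphi'_N,
\]
where $\nabla\cdot(\epsilon e_N)=\tau_NN^{-2}\epsilon u_N$ and $\nabla\cdot Je_N=\omega_NN^{-2}\mu v_N$. By~\eqref{long}, the decay on $\supp\nabla\theta$, and the Cauchy--Schwarz inequality, the right hand side tends to zero. The symmetry gives $\int\mu|\theta h_N|^2=\int\epsilon|\theta e_N|^2$. Hence $W_N\to0$, a contradiction. \qed

\end{document}
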